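\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assume}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\Lag}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{ADMM below the Stiffness of the Barrier:\\ Optimal Complexity and an Exact Penalty Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barrier functions for collision and strain constraints can be very stiff while only mildly non-convex. Pan and Wu proved that BC-ADMM stays feasible on bi-convex barrier problems and has oracle complexity $O(\epsilon^{-2})$, provided that three parameters exceed non-constructive bounds. We determine the optimal complexity. Let $L$ be the local stiffness, $\rho\le L$ the amount of non-convexity, and $\Delta$ the initial objective value. With no proximal terms and an explicit cyclic penalty, BC-ADMM stays feasible and finds an $\epsilon$-stationary point in $O(\sqrt{L\rho}\,\Delta/\epsilon^2+\sqrt{L\Delta}/\epsilon)$ iterations. Bi-convexity is not needed, a restarted version attains the bound without knowing $L$ or $\rho$, and no deterministic method with the same oracles has a better dimension-free bound. For globally smooth problems we also find the exact threshold for a constant penalty in classical ADMM. It is $\max\{2\rho_g,\sqrt{L(\rho_f+\rho_g)-\rho_f\rho_g}\}$, where $\rho_f,\rho_g\le L$ are the weak convexity moduli of the two terms.
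\end{abstract}

\section{Introduction}
Motion planning and the simulation of deformable bodies lead to optimization problems with many non-convex constraints, which are often enforced by barriers. A small example has three disc robots of radius $r_0$ with goals $x_i^\star$:
\begin{equation}\label{eq:toy}
\min_x\ \sum_{i=1}^3\|x_i-x_i^\star\|^2+\sum_{i<j}\psi\Big(\frac{\|x_i-x_j\|-2r_0}{\tau}\Big).
\end{equation}
Here $\psi(s)=\max(0,1-s)^4/s^5$ for $s>0$, $\psi(s)=\infty$ otherwise, and $\tau$ is the thickness of the barrier. On a sublevel set, the largest curvature $L$ is of order $\tau^{-2}$, whereas the negative curvature is only of order $\tau^{-1}$.

The Alternating Direction Method of Multipliers (ADMM) handles each stiff term in a separate small subproblem. Pan and Wu~\cite{PW} gave a convergence theory for this approach. They write the barrier as a minimum of convex functions over an auxiliary variable $z$, such as a separating plane, and call the resulting method BC-ADMM. Their main theorem says that, for a large enough penalty $\beta$ and proximal weights $\beta_x,\beta_y$, all iterates are feasible and the complexity is $O(\epsilon^{-2})$.

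That theorem has three limitations. Its parameters cannot be computed, and the adaptive variant in~\cite{PW} has no rate. It requires a bi-convex reformulation. Finally, it requires $\beta\ge2L$, so it predicts no advantage over gradient descent. The first two are raised in the conclusion of~\cite{PW}. We remove all three. Our \textbf{main contributions} are as follows.
\begin{itemize}
\item An explicit penalty schedule under which BC-ADMM is feasible and has complexity $O(\sqrt{L\rho}\,\Delta/\epsilon^2+\sqrt{L\Delta}/\epsilon)$, with no convexity assumption (Theorem~\ref{thm:main}).
\item A matching lower bound for all values of the constants (Theorem~\ref{thm:lower}).
\item The exact threshold for a constant penalty in classical ADMM (Theorem~\ref{thm:threshold}).
\item An algorithm with the optimal complexity that needs no curvature constants (Theorem~\ref{thm:free}).
\end{itemize}

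\section{Related Work}
We review general-purpose methods, then ADMM, and then the techniques that we borrow.

\subsection{General-purpose First-order Methods}
For globally $L$-smooth, $\rho$-weakly convex objectives, accelerated gradient methods attain the leading term $\sqrt{L\rho}\,\Delta/\epsilon^2$, in some cases up to logarithms~\cite{CDHS,Kong,LOZ}. The methods of~\cite{Kong,LOZ} are parameter-free. The convex rate $\sqrt{L\Delta}/\epsilon$ is attained in~\cite{KF}, and lower bounds for gradient oracles appear in~\cite{CDHS2,ZG}. The form of our bound is therefore familiar. What is new is that ADMM attains it without momentum or an inner loop, that it does so on barriers with feasible iterates, and that exact subproblem oracles allow nothing better.

\subsection{Structured Optimization Algorithms}
Analyses of non-convex ADMM with one smooth term take $\beta$ at least as large as $L$~\cite{LP,HLR,TP,Mei}. The sharpest is by Themelis and Patrinos~\cite{TP}. They prove convergence for $\beta>\max\{L,2\rho_g\}$ and show that this is tight when the other term is arbitrary. Theorem~\ref{thm:threshold} gives the threshold when the other term is convex or weakly convex. Other ranges were known when the sum is convex~\cite{DP}, and a geometric mean of curvatures is the classical penalty for strongly convex problems~\cite{GB}.

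For hard constraints, the closest work after~\cite{PW} is IP-ADMM~\cite{Pan}. It dispenses with bi-convexity, but its primal iterates need not be feasible. Without a constraint qualification, it finds a banded Fritz John point in $O(\epsilon^{-4})$ iterations. We return to this in Section~\ref{sec:app}.

\subsection{Techniques}
We combine the usual descent estimate for the augmented Lagrangian~\cite{LP,HLR} with the monotonicity of the residual in convex ADMM~\cite{HY}. Our schedule is related to the accelerated step size rule of~\cite{CP}. Confining the iterates by induction follows~\cite{PW}, although we do not need their Whitney extension. The lower bound adapts the chain of~\cite{CDHS2}, split into odd and even links as in~\cite{WS}. The threshold proof uses multipliers of Zames--Falb type~\cite{ZF}; see~\cite{LRP,Nish} for such control-theoretic tools in optimization.

\section{Problem Formulation}
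Following~\cite{PW}, we consider, for a matrix $A\neq0$,
\[
\min_{x,\ z\in\mathcal Z}\ f(x)+g(Ax,z).
\]
We write $h(y)=\inf_{z\in\mathcal Z}g(y,z)$ and $F(x)=f(x)+h(Ax)$.

\begin{assume}\label{ass}
i) $f:\R^n\to[0,\infty]$ and $g:\R^{m+l}\to[0,\infty]$ are continuous. On their domains, $f$ is differentiable and $g$ is $C^2$.
ii) $f(x)+g(Ax,z)$ is coercive.
iii) A point $x^0$ with $F(x^0)<\infty$ is given.
iv) $\mathcal Z$ is closed. Where $h(y)<\infty$, the function $g(y,\cdot)$ has a unique minimizer $z(y)$ over $\mathcal Z$, and $z(\cdot)$ is locally Lipschitz.
\end{assume}

This is the most general assumption of~\cite{PW}, from its appendix, with the convexity of $g(\cdot,z)$ deleted. In particular $g$ may be independent of $z$, so~\eqref{eq:toy} is covered as it stands. We call $x$ \emph{$\epsilon$-stationary} if $\|\G(x)\|\le\epsilon$, where
\[
\G(x)=\nabla f(x)+A^T\nabla_yg(Ax,z(Ax)).
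\]
The pair $(x,z(Ax))$ is exactly optimal in $z$, so it is then $\epsilon$-stationary in the sense of~\cite{PW}.

\subsection{Stiffness and Non-convexity}
Fix a positive $\Delta\ge F(x^0)$, and let $\mathbb B(y,r)$ denote a closed ball.

\begin{definition}\label{def}
Let $L>0$, $\rho_f\in[0,\infty]$, $\rho_g,\rho_z\in[0,L]$ and $R=\sqrt{\Delta/L}$. These constants are \emph{admissible} if the following hold.
i) Either $\rho_f=\infty$, or $f+\frac{\rho_f}2\|A\cdot\|^2$ is convex.
ii) Whenever $F(x)\le\Delta$ and $y,y'\in\mathbb B(Ax,3R)$, both $h(y)$ and $g(y',z(y))$ are finite, and
\[
-\rho_gI\preceq\nabla^2_{yy}g(y',z(y))\preceq LI,\qquad
\|\nabla_yg(y',z(y'))-\nabla_yg(y',z(y))\|\le\rho_z\|y'-y\|.
\]
\end{definition}

This is not an extra hypothesis: admissible constants always exist (Lemma~\ref{lem:exist}). We put
\begin{equation}\label{eq:T}
\rho=\min\{L,\ \rho_f+\rho_g+\rho_z\},\qquad \hat\epsilon=\frac{\epsilon}{\|A\|},\qquad
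T=\frac{\sqrt{L\rho}\,\Delta}{\hat\epsilon^2}+\frac{\sqrt{L\Delta}}{\hat\epsilon}.
\end{equation}

\subsection{BC-ADMM with a Cyclic Penalty}
Let $\Lag_\beta(x,y,z,\lambda)=f(x)+g(y,z)+\ip{\lambda}{Ax-y}+\frac\beta2\|Ax-y\|^2$. Start from $y^0=Ax^0$, $z^0=z(y^0)$ and $\lambda^0=\nabla_yg(y^0,z^0)$. For $k\ge1$, set
\begin{equation}\label{eq:alg}
\begin{aligned}
x^k&\in\argmin_x\ \Lag_{\beta_k}(x,y^{k-1},z^{k-1},\lambda^{k-1}),\\
y^k&=\argmin_{y\in\mathbb B(y^{k-1},2R)}\Lag_{\beta_k}(x^k,y,z^{k-1},\lambda^{k-1}),\\
z^k&=z(y^k),\qquad \lambda^k=\lambda^{k-1}+\beta_k(Ax^k-y^k).
\end{aligned}
\end{equation}
For $x^k$, any stationary point whose value is no larger than that of $x^{k-1}$ suffices. Given an integer $N\ge1$, we use the $2N$-periodic penalty
\begin{equation}\label{eq:sched}
\beta_k=40L/t_k,\qquad (t_1,\dots,t_{2N})=(1,2,\dots,N,N,\dots,2,1).
\end{equation}
We will see that the $y$-subproblem is strongly convex on its ball and that the ball is never active. If $g(\cdot,z)$ is convex, the ball can thus be dropped, and~\eqref{eq:alg} is the iteration of~\cite{PW} with $\beta_x=\beta_y=0$. If $g$ is block separable, one ball per block gives the same iterates, so the step remains parallel.

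\begin{theorem}\label{thm:main}
Take Assumption~\ref{ass}, admissible constants, and any $N\ge1$ with $N^2\rho\le L$. Then the iteration~\eqref{eq:alg}--\eqref{eq:sched} is well defined, and the following hold.

i) For every $k\ge1$ we have $F(x^k)\le F(x^0)$, and both $g(\cdot,z^{k-1})$ and $g(\cdot,z^k)$ are finite on the whole segment from $Ax^{k-1}$ to $Ax^k$.

ii) For every $J\ge1$,
\begin{equation}\label{eq:main}
F(x^{2NJ})+\frac{N^2}{6000L\|A\|^2}\sum_{j=1}^J\|\G(x^{2Nj})\|^2\le F(x^0).
\end{equation}

iii) Let $\hat\rho=\rho+\hat\epsilon^2/\Delta$, and let $N^\star$ be the largest power of two not exceeding $\max\{1,\sqrt{L/\hat\rho}\}$. With $N=N^\star$, an $\epsilon$-stationary point is found within $O(1+T)$ iterations, with an absolute constant.
\end{theorem}

\noindent\textbf{Sketch of Proof.} When $\beta<L$, the multiplier update can increase the Lagrangian by more than the other steps decrease it. However, a large change of multiplier makes the ADMM residual contract. We add $2L$ times the squared residual to the Lagrangian. This sum decreases as long as $\beta\gtrsim\sqrt{L\rho}$. It also dominates $F(x^k)$, which gives feasibility. The second half of each cycle turns a small residual into a small gradient. See Section~\ref{sec:conv}.

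\medskip
The choice $N=1$ is always allowed. It gives the conclusions of the main theorem of~\cite{PW} for every constant $\beta\ge40L$, without bi-convexity. Longer cycles gain a factor of up to $\sqrt{L/\rho}$; see Table~\ref{tab}.

\begin{table}[ht]\centering
\begin{tabular}{llll}\toprule
Analysis&$g$&Smallest penalty&Complexity ($\|A\|=1$)\\\midrule
\cite{TP}&globally smooth&above $\max\{L,2\rho_g\}$&$O(L\Delta/\epsilon^2)$\\
\cite{PW}&bi-convex barrier&non-constructive, $\ge2L$&$O(\epsilon^{-2})$\\
Ours&barrier&$\Theta(\sqrt{L\rho})$&$\Theta(\sqrt{L\rho}\,\Delta/\epsilon^2+\sqrt{L\Delta}/\epsilon)$\\\bottomrule
\end{tabular}
\caption{\label{tab}Guarantees for non-convex ADMM.}
\end{table}

\begin{remark}
A small constant penalty cannot preserve feasibility. Take $f=0$, $A=1$, $x^0=\sqrt2R$, and a convex barrier equal to $Ly^2/2$ for $|y|\le5R$ and infinite for $|y|\ge6R$. Then $x^1=(1-L/\beta)x^0$ is infeasible if $\beta\le L/6$.
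\end{remark}

\subsection{Optimality and the Exact Threshold}
An \emph{oracle call} either evaluates $f$, $g$, their gradients, or $z(\cdot)$ at a point, or solves an $x$- or $y$-subproblem. A subproblem may have arbitrary data, any $\beta>0$, a proximal term, and a ball constraint around its initial guess. The answer is a local minimizer that is no worse than the guess.

\begin{theorem}\label{thm:lower}
There is an absolute $c>0$ with the following property. Let $\Delta,\epsilon>0$, let $L,\rho_f,\rho_g,\rho_z$ lie in the ranges of Definition~\ref{def}, and let $A=I$ and $T\ge1/c$. For every deterministic algorithm making at most $cT$ calls, there are an instance satisfying Assumption~\ref{ass} with these admissible constants, and valid oracle answers, for which the output is not $\epsilon$-stationary. If $\rho_z\ge\max\{\rho_f,\rho_g\}$, the instance has convex $f$ and bi-convex $g$, so the answers are unique.
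\end{theorem}

In particular, for $\rho>0$ the exponent $2$ cannot be lowered in a dimension-free bound. Our next result locates the critical penalty exactly, when there is no auxiliary variable and the curvature bounds are global.

\begin{theorem}\label{thm:threshold}
Let $L>0$ and $\rho_f,\rho_g\in[0,L]$. Consider the instances of Assumption~\ref{ass} in which $f+\frac{\rho_f}2\|A\cdot\|^2$ is convex and $g(y,z)=h(y)$ is finite, with $-\rho_gI\preceq\nabla^2h\preceq LI$ everywhere. Run classical ADMM, that is,~\eqref{eq:alg} with no ball and a constant penalty $\beta>0$. Put
\[
\beta^\star=\max\Big\{2\rho_g,\ \sqrt{L(\rho_f+\rho_g)-\rho_f\rho_g}\Big\}.
\]

i) If $\beta>\beta^\star$, then $\sum_{k\ge1}\|\nabla F(x^k)\|^2\le C\|A\|^2(F(x^0)-\inf F)$ on every instance, where $C$ depends only on $\beta,L,\rho_f,\rho_g$.

ii) If $\beta<\beta^\star$, then $\inf_k\|\nabla F(x^k)\|>0$ on some instance of dimension at most two.
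\end{theorem}

For convex $f$ the threshold is $\max\{2\rho_g,\sqrt{L\rho_g}\}$. It is $0$ when both terms are convex, and it equals the bound of~\cite{TP} when $\rho_f=L$. Theorems~\ref{thm:lower} and~\ref{thm:threshold} are proved in Sections~\ref{sec:lower} and~\ref{sec:threshold}.

\section{Parameter-free Algorithm and Applications}
\subsection{Parameter-free Algorithm}
The progress promised by~\eqref{eq:main} can be checked after each cycle. Algorithm~\ref{alg} uses this to search over an iteration budget $B$ and a cycle length. The stored point $x$ is always feasible and its objective value never increases, so the algorithm can be interrupted at any time.

\begin{algorithm}[ht]
\caption{\label{alg}BC-ADMM without curvature constants}
\begin{algorithmic}[1]
\Require $x^0$, $\epsilon>0$, and a positive $\Delta\ge F(x^0)$
\State $x\gets x^0$
\For{$B=1,2,4,\dots$}
\For{$N=1,2,4,\dots,B$}
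\State $\hat L\gets NB\hat\epsilon^2/(6000\Delta)$
\Loop
\State $x^+\gets$ the result of $2N$ steps of~\eqref{eq:alg}--\eqref{eq:sched}, started at $x$ with $\hat L$ in place of $L$
\State \textbf{if} a subproblem could not be solved \textbf{then} exit the loop
\State \textbf{if} $F(x^+)\le F(x)$ and $\|\G(x^+)\|\le\epsilon$ \textbf{then return} $x^+$
\State \textbf{if} $F(x^+)\le F(x)-N\Delta/B$ \textbf{then} $x\gets x^+$ \textbf{else} exit the loop
\EndLoop
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:free}
Under Assumption~\ref{ass}, Algorithm~\ref{alg} returns an $\epsilon$-stationary point after $O(1+T)$ iterations in total. This holds for every admissible choice of constants, with an absolute constant in the bound.
\end{theorem}

\subsection{Applications}\label{sec:app}
The collision, mass-spring and ARAP problems of~\cite{PW} are covered whenever the theorem of that paper covers them. We can also treat general smooth constraints directly, including those in~\eqref{eq:toy}.

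\begin{corollary}
Let $f$ be coercive and satisfy Assumption~\ref{ass}~i), with $\rho_f<\infty$. Let $A$ stack the matrices $A_i$. Suppose that each $c_i$ is Lipschitz, and is $C^2$ with bounded Hessian on $\{c_i>0\}$. Suppose also that $f(x^0)<\infty$ and all $c_i(A_ix^0)>0$. Apply Algorithm~\ref{alg} with $g(y)=\sum_i\psi(c_i(y_i)/\epsilon)$ and $\Delta=f(x^0)+1$. As $\epsilon\to0$, it finds in $O(\epsilon^{-7/2})$ iterations a strictly feasible $x$ and multipliers $\nu_i\ge0$ such that
\[
\Big\|\nabla f(x)-\sum_i\nu_iA_i^T\nabla c_i(A_ix)\Big\|\le\epsilon,\qquad \nu_i=0\ \text{ whenever }c_i(A_ix)\ge\epsilon.
\]
\end{corollary}
\begin{proof}
For small $\epsilon$ we have $F(x^0)=f(x^0)$. Choose $s_0>0$ with $\psi(2s_0)>\Delta$. If $F(x)\le\Delta$, then $c_i(A_ix)\ge2s_0\epsilon$. If $L$ is a large enough multiple of $\epsilon^{-2}$, then $c_i\ge s_0\epsilon$ on the balls of Definition~\ref{def}. There the Hessian blocks are
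$\epsilon^{-2}\psi''\,\nabla c_i\nabla c_i^T+\epsilon^{-1}\psi'\,\nabla^2c_i$,
with $\psi'$ and $\psi''\ge0$ bounded. So we may take $L=O(\epsilon^{-2})$ and $\rho=O(\epsilon^{-1})$, which gives $T=O(\epsilon^{-7/2})$. Set $\nu_i=-\psi'(c_i(A_ix)/\epsilon)/\epsilon$.
\end{proof}

No constraint qualification is used. The standard bound $L\Delta/\epsilon^2$ would give $\epsilon^{-4}$ here, which is also the exponent of~\cite{Pan} without a qualification. That paper allows non-smooth objectives and has closed-form constraint updates, so neither result contains the other.

\section{Conclusion}
A cyclic penalty makes BC-ADMM optimal up to an absolute constant, and neither bi-convexity nor knowledge of the curvature is needed. Several limitations remain. Our constants are not tuned, and we report no experiments. A changing penalty may require several factorizations in the $x$-step, and Algorithm~\ref{alg} needs a global test after each cycle. The lower bound covers only deterministic methods. Finally, Theorem~\ref{thm:threshold} leaves open the endpoint $\beta=\beta^\star$ and the exact constant when $\rho_z>0$.

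\section{Convergence Analysis}\label{sec:conv}
We first show that the constants exist. We then construct a Lyapunov function, and finally bound the gradient at the end of each cycle.

\begin{lemma}\label{lem:exist}
Under Assumption~\ref{ass}, admissible constants exist, and they remain admissible if $L$ is increased. If $\rho_f<\infty$, every $x$-subproblem has a minimizer.
\end{lemma}
\begin{proof}
The set $\{(Ax,Ax):F(x)\le\Delta\}$ is compact. It lies in the open set of pairs $(y,y')$ for which $h(y)$ and $g(y',z(y))$ are finite. On a compact neighborhood inside this open set, $\nabla^2_{yy}g(y',z(y))$ is bounded and $\nabla_yg(y',z(y))$ is Lipschitz. So $\rho_f=\infty$ and $\rho_g=\rho_z=L$ are admissible for large $L$. Increasing $L$ only shrinks the balls.

If $\rho_f<\infty$, the function $f+\frac{\rho_f+1}2\|A\cdot\|^2$ is closed and convex. Were it not coercive, it would be bounded on a ray from $x^0$. On that ray $Ax$ would be constant and $f$ bounded, contradicting Assumption~\ref{ass}~ii). As $f\ge0$, every $x$-subproblem is therefore coercive.
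\end{proof}

\subsection{Lyapunov Analysis}
Put $y^{-1}=y^0$, $z^{-1}=z^0$, $t_0=1$ and $\beta_0=40L$. Define
\begin{gather*}
a^k=y^k-y^{k-1},\qquad b^k=Ax^k-y^k,\qquad r^k=Ax^k-y^{k-1}=a^k+b^k,\\
P_k=\|a^k\|^2,\quad Q_k=\|b^k\|^2,\quad W_k=P_k+Q_k,\quad
E_k=f(x^k)+g(y^k,z^{k-1})+\ip{\lambda^k}{b^k}.
\end{gather*}
Let $\theta_k=t_k/t_{k-1}\in[\frac12,2]$ and $\delta=1/(10N)$. We always have $\rho_g,\rho_z\le\rho$. If $N\ge2$, then $\rho=\rho_f+\rho_g+\rho_z\le L/4$. From $N^2\rho\le L$ and $\theta_k^2\le1+3/t_{k-1}$ we get
\begin{equation}\label{eq:small}
\frac{\rho}{\beta_k}\le\frac\delta4\le\frac1{40},\qquad (1+3\delta)\theta_k^2\le1+\frac{4.2}{t_{k-1}}.
\end{equation}

\begin{lemma}\label{lem:lyap}
Under the hypotheses of Theorem~\ref{thm:main}, every iteration is well defined. For $k\ge0$ we have $\|r^k\|\le R$, $\|a^k\|<2R$, $\lambda^k=\nabla_yg(y^k,z^{k-1})$, and
\begin{equation}\label{eq:lyap}
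F(x^k)\le E_k+\frac L2Q_k,\qquad E_k+2LW_k+\frac15\sum_{j=0}^k\beta_jW_j\le F(x^0).
\end{equation}
If $N\ge2$ and $k\ge2$, then also
\begin{equation}\label{eq:contract}
(1-\delta)P_k+(1+40/t_k)Q_k\le(1+3\delta)\theta_k^2P_{k-1}+Q_{k-1}.
\end{equation}
\end{lemma}
\begin{proof}
The case $k=0$ is immediate. Assume the claims up to $k-1$. Then $0\le F(x^{k-1})\le\Delta$, and~\eqref{eq:lyap} gives
\begin{equation}\label{eq:W}
(3/2+8/t_{k-1})\,W_{k-1}\le R^2.
\end{equation}
So the ball $\mathcal B=\mathbb B(Ax^{k-1},3R)$, on which Definition~\ref{def} applies, contains $y^{k-2}$ and $\mathbb B(y^{k-1},2R)$. In Case I we assume $N=1$ or $k=1$, so that $\beta_k=\beta_{k-1}=40L$. In Case II we assume $N,k\ge2$.

\smallskip\emph{Step 1: the $x$-update satisfies $\|r^k\|\le R$.}
In Case I, the subproblem objective is, up to a constant, $f(x)+\varphi(Ax-y^{k-1})$, where
\[
\varphi(r)=g(y^{k-1},z^{k-2})+\ip{\lambda^{k-1}}{r}+20L\|r\|^2.
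\]
Its value at $x^{k-1}$ is $E_{k-1}+20LQ_{k-1}\le4\Delta$. For $\|r\|\le R$, the Hessian bound gives
\[
\varphi(r)\ge g(y^{k-1}+r,z^{k-2})+19L\|r\|^2.
\]
Thus the convex set $\{\varphi\le4\Delta\}$ misses the sphere $\|r\|=R$. It contains $b^{k-1}$, so it lies inside that sphere. Every $x$ with value at most $4\Delta$ therefore satisfies $\|Ax-y^{k-1}\|<R$ and $f(x)+g(Ax,z^{k-2})\le4\Delta$. By coercivity a minimizer exists, and the claim follows.

In Case II, a minimizer exists by Lemma~\ref{lem:exist}. The optimality conditions at steps $k$ and $k-1$ are
\[
\nabla f(x^k)=-A^T(\lambda^{k-1}+\beta_kr^k),\qquad \nabla f(x^{k-1})=-A^T(\lambda^{k-1}+\beta_{k-1}a^{k-1}).
\]
Put $d=A(x^k-x^{k-1})=r^k-b^{k-1}$. Weak convexity gives $\ip{r^k-\theta_ka^{k-1}}{d}\le(\rho_f/\beta_k)\|d\|^2$. Hence
\begin{equation}\label{eq:r}
\begin{aligned}
\|r^k\|^2-Q_{k-1}=2\ip{r^k}{d}-\|d\|^2
&\le2\theta_k\ip{a^{k-1}}{d}-(1-2\rho_f/\beta_k)\|d\|^2\\
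&\le(1+3\rho_f/\beta_k)\,\theta_k^2P_{k-1},
\end{aligned}
\end{equation}
where the last step maximizes over $d$. Now~\eqref{eq:small} and~\eqref{eq:W} give $\|r^k\|\le R$.

\smallskip\emph{Step 2: the $y$-update is interior.}
Let $v=\nabla_yg(y^{k-1},z^{k-1})-\lambda^{k-1}$, so $\|v\|\le\rho_z\|a^{k-1}\|\le\rho_zR$. The subproblem is $(\beta_k-\rho_g)$-strongly convex on its ball, and its gradient at the center is $v-\beta_kr^k$. Therefore
\[
\|a^k\|\le\frac{\beta_k+\rho_z}{\beta_k-\rho_g}R\le\frac{41}{39}R<2R.
\]
The optimality condition now reads $\lambda^k=\nabla_yg(y^k,z^{k-1})$. Since $y^k,Ax^k\in\mathcal B$, we get
\[
F(x^k)\le f(x^k)+g(Ax^k,z^{k-1})\le E_k+\tfrac L2Q_k.
\]
Averaging the Hessian along the segment from $y^{k-1}$ to $y^k$ also gives
\begin{equation}\label{eq:dual}
\beta_kb^k=\lambda^k-\lambda^{k-1}=Ha^k+v,\qquad-\rho_gI\preceq H\preceq LI.
\end{equation}

\smallskip\emph{Step 3: the residual.} We claim that
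\begin{equation}\label{eq:res}
2L(W_k-W_{k-1})\le0.06\,\beta_kP_k+0.21\,\beta_{k-1}P_{k-1}-2\beta_kQ_k.
\end{equation}
In Case I,~\eqref{eq:dual} gives $Q_k\le(P_k+P_{k-1})/800$. The claim follows because $2LW_k+2\beta_kQ_k=\beta_k(0.05P_k+2.05Q_k)$.

In Case II, put $p=(H+\rho_gI)a^k$. Then $\|p\|^2\le(L+\rho_g)\ip{p}{a^k}$ and $\beta_kb^k=p-\rho_ga^k+v$. Since $L+2\rho_g+\rho_z\le2L$, the Cauchy--Schwarz inequality gives
\begin{align*}
\beta_k^2Q_k&\le2L\big(\ip p{a^k}+\rho_gP_k+\rho_zP_{k-1}\big),\\
\ip p{a^k}&\le\beta_k\ip{a^k}{b^k}+\rho_gP_k+\tfrac{\rho_z}2(P_k+P_{k-1}).
\end{align*}
Together these yield
\[
2\ip{a^k}{b^k}\ge\frac{40}{t_k}Q_k-\frac{4\rho}{\beta_k}P_k-\frac{3\rho_z}{\beta_k}P_{k-1}.
\]
Substitute this and $\|r^k\|^2=W_k+2\ip{a^k}{b^k}$ into~\eqref{eq:r}. Using $4\theta_k^2\ge1$ and~\eqref{eq:small}, we obtain~\eqref{eq:contract}. Consequently
\[
W_k-W_{k-1}\le\frac{0.1}{t_k}P_k+\frac{4.2}{t_{k-1}}P_{k-1}-\frac{40}{t_k}Q_k,
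\]
and~\eqref{eq:res} follows from $2L/t_j=\beta_j/20$.

\smallskip\emph{Step 4: the Lagrangian.} By the $y$-update, the $x$-update, and the minimality of $z^{k-1}$,
\[
E_k-\frac{\beta_k}2Q_k=\Lag_{\beta_k}(x^k,y^k,z^{k-1},\lambda^{k-1})\le E_{k-1}+\frac{\beta_k}2Q_{k-1}-\frac{\beta_k-\rho_g}2P_k.
\]
Hence $E_k-E_{k-1}\le-\frac{39}{80}\beta_kP_k+\frac12\beta_kQ_k+\beta_{k-1}Q_{k-1}$. Add~\eqref{eq:res} and sum over the iterations $1,\dots,k$. The coefficient of each $\beta_jP_j$ with $j\ge1$ is at most $-\frac{39}{80}+0.27<-\frac15$, and that of $\beta_jQ_j$ is at most $-\frac12$. Since $E_0=F(x^0)$ and $W_0=0$, this proves~\eqref{eq:lyap}.
\end{proof}

\subsection{From the Residual to the Gradient}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part i) follows from Lemma~\ref{lem:lyap}, because $y^{k-1}$, $y^k$ and $Ax^k$ lie in $\mathbb B(Ax^{k-1},3R)$.

For ii), let $K=2Nj$ be the end of a cycle, so $\beta_K=40L$. Put $V_k=\beta_k^2\big(P_k+(1+6/t_k)Q_k\big)$. We have $\nabla f(x^K)=-A^T(\lambda^K+40La^K)$ and
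\[
\|\nabla_yg(Ax^K,z(Ax^K))-\lambda^K\|\le\rho_z\|r^K\|+L\|b^K\|.
\]
Therefore
\[
\|\G(x^K)\|^2\le\|A\|^2L^2\big(41\|a^K\|+2\|b^K\|\big)^2\le1.06\,\|A\|^2V_K.
\]
For $K-N+2\le k\le K$ we have $t_k=t_{k-1}-1$, which implies $\beta_k^2\le(1+6/t_{k-1})\beta_{k-1}^2$. Multiplying~\eqref{eq:contract} by $\beta_k^2$ gives $(1-\delta)V_k\le(1+3\delta)V_{k-1}$. Since $\big(\frac{1+3\delta}{1-\delta}\big)^N\le e^{0.3}/0.9<2$, we get $V_K\le2V_k$ for the last $N$ indices of the cycle. (For $N=1$ this is trivial.) Hence
\[
\frac15\sum_{k=K-N+1}^K\beta_kW_k\ge\sum_{k=K-N+1}^K\frac{V_k}{35\beta_k}\ge\frac{V_K}{2800L}\sum_{t=1}^Nt\ge\frac{N^2\|\G(x^K)\|^2}{6000L\|A\|^2}.
\]
Together with~\eqref{eq:lyap}, this proves~\eqref{eq:main}.

For iii), note that $N=N^\star$ satisfies $N^2\rho\le L$ and $\frac12\sqrt{L/\hat\rho}\le N\le1+\sqrt{L\Delta}/\hat\epsilon$. By~\eqref{eq:main}, $\lceil6000L\Delta/(N\hat\epsilon)^2\rceil$ cycles suffice. They contain at most $2N+24000\sqrt{L\hat\rho}\,\Delta/\hat\epsilon^2$ iterations, and $\sqrt{L\hat\rho}\,\Delta/\hat\epsilon^2\le T$.
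\end{proof}

\section{Convergence of Algorithm~\ref{alg}}
\begin{proof}[Proof of Theorem~\ref{thm:free}]
Fix $B$. An accepted cycle costs $2N$ iterations and lowers $F$ by at least $N\Delta/B$. As $0\le F(x)\le\Delta$, accepted cycles cost at most $2B$ in total. For each $N$, at most one cycle is not accepted, and these cost at most $4B$ in total. So all budgets up to $B$ cost at most $12B$ iterations.

Let $B$ be the first power of two with $B\ge12000T$. Since $\sqrt{L/\hat\rho}\le T$, the value $N=N^\star$ is tried unless the algorithm has already stopped. For this value,
\[
\hat L\ge2N^\star\sqrt{L\hat\rho}\ge L.
\]
Moreover, either $N^\star=1$ or $(N^\star)^2(\rho_f+\rho_g+\rho_z)\le L\le\hat L$. So Theorem~\ref{thm:main} applies with $\hat L$, from any stored point $x$. By~\eqref{eq:main}, each cycle either returns or lowers $F$ by at least $N^2\hat\epsilon^2/(6000\hat L)=N\Delta/B$. The loop can therefore end only by returning. Finally, $B\le\max\{1,24000T\}$.
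\end{proof}

\section{The Lower Bound}\label{sec:lower}
Let $\zeta(t)=\sqrt{t^2+1/64}-1/8$. Define $\Upsilon$ by $\Upsilon(0)=2$ and $\Upsilon'(t)=2\zeta((t-1)_+)-\zeta(t)$. Then $\Upsilon\in C^2$, $|\Upsilon''|\le2$ and $\Upsilon'(0)=\Upsilon''(0)=0$. For $t\le1$ we have $\Upsilon'(t)\le\min\{0,\frac18-|t|\}$, and for $t\ge0$ we have $\Upsilon'(t)\ge|t-1|-\frac54$. Hence $\Upsilon\ge0$. For $w\in\R^M$, with $w_0=1$, put
\[
\Phi(w)=\frac12\sum_{i=1}^M(w_i-w_{i-1})^2+\mu\sum_{i=1}^M\Upsilon(w_i).
\]

\begin{lemma}\label{lem:chain}
Let $q\ge2$ be an integer. Suppose that $\mu=2-2\cos(\pi/q)$, or that $\mu=0$ and $M=2q$. If $w_M=0$, then $\|\nabla\Phi(w)\|>q^{-3/2}/3$.
\end{lemma}
\begin{proof}
Write $e=\nabla\Phi(w)$. If $\mu=0$, then $\sum_ii\,e_i=w_M-w_0=-1$, so $\|e\|\ge(2q)^{-3/2}$.

Otherwise $q^{-2}\le\mu\le10q^{-2}$. Extend $w$ and $e$ by zero beyond $M$, and let $j\ge0$ be the last index with $w_j\ge1$. For $i>j$,
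\begin{equation}\label{eq:chain}
2w_i-w_{i-1}-w_{i+1}\ge\mu\big(|w_i|-\tfrac18\big)+e_i.
\end{equation}
For $i\ge j$, put $v_i=(-w_i-\frac18)_+$ and $v_i'=v_{i+1}-v_i$. Multiply~\eqref{eq:chain} by $v_i$ and sum by parts, using $v_j=0$. This gives $\|v'\|^2+\mu\|v\|^2\le\|e\|\|v\|$. Hence $\|v\|\le\|e\|/\mu$ and $\|v'\|\le\|e\|/(2\sqrt\mu)$, so $v_i^2\le2\|v\|\|v'\|\le q^3\|e\|^2$. In particular,
\[
w_{j+q}\ge-\tfrac18-q^{3/2}\|e\|.
\]
Next let $s_i=\sin(\pi(i-j)/q)$. For every sequence $w$,
\[
\sum_{j<i<j+q}s_i\big((2-\mu)w_i-w_{i-1}-w_{i+1}\big)=-\sin(\pi/q)\,(w_j+w_{j+q}).
\]
The constant sequence shows that $\mu\sum s_i=2\sin(\pi/q)$. Now~\eqref{eq:chain} and $\sin(\pi/q)\ge2/q$ give $w_j+w_{j+q}\le\frac14+\frac12q^{3/2}\|e\|$. Combining the two bounds yields $q^{3/2}\|e\|\ge\frac5{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\rho\Delta\ge10^5\epsilon^2$, take
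\[
q=\lceil\sqrt{20L/\rho}\,\rceil\le6\sqrt{L/\rho},\qquad\mu=2-2\cos(\pi/q),\qquad M=\lfloor L\Delta/(729q\epsilon^2)\rfloor\ge2q.
\]
Otherwise take $q=\lfloor\sqrt{L\Delta/18}/\epsilon\rfloor$, $\mu=0$ and $M=2q$. In both cases $q\ge2$ and $M-q>cT$, if $c$ is small enough.

\smallskip\emph{The instance.} Let $U$ have orthonormal columns $u_1,\dots,u_M$ in a space of sufficiently large dimension. With $s=12\epsilon q^{3/2}/L$, set
\[
F(x)=\frac{Ls^2}4\Phi(U^Tx/s)+\frac12\|x-UU^Tx\|^2,\qquad x^0=s\sum_{i=1}^q(1-i/q)u_i.
\]
Then $F(x^0)\le\frac{36\epsilon^2q^3}L\big(\frac1{2q}+2\mu M\big)\le\Delta$. By Lemma~\ref{lem:chain}, $\|\nabla F(x)\|>\epsilon$ whenever $x\perp u_M$.

Assign the links $(w_i-w_{i-1})^2$ with $i$ odd, and the last term of $F$, to $f$. Assign the links with $i$ even to $g$; their Hessian is at most $L/2$. The $\Upsilon$ terms have Hessian of norm at most $L\mu/2\le\rho/4\le\max\{\rho_f,\rho_g,\rho_z\}$. If $\rho_z$ attains this maximum, assign them to $g$ and add $\frac\rho8\|y-z\|^2$, so that $g$ is bi-convex and $z(y)=y$. Otherwise assign them to $f$ or to $g$, whichever has the larger modulus. When $g$ does not depend on $z$, we omit that variable. Assumption~\ref{ass} holds, the constants are admissible, and $\G=\nabla F$.

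\smallskip\emph{The adversary.} Fix $u_1,\dots,u_q$ in advance. At call $t$, require all remaining columns to be orthogonal to the vectors submitted so far, and then fix $u_{q+t}$. For one $j\in\{q+t-1,q+t\}$, the function being queried does not contain the link between $j$ and $j+1$. Let $\mathcal S$ be the span of $u_1,\dots,u_j$ and the submitted vectors.

The queried function is the sum of a function on $\mathcal S$, which does not depend on the unfixed columns, and a function on $\mathcal S^\perp$ whose gradient vanishes at $0$. So values and gradients do not depend on the unfixed columns. In a subproblem, the second function has a positive definite Hessian at $0$, since $\beta>0$ and $\Upsilon''(0)=0$. A minimizer over $\mathcal S$, within the ball if there is one, is therefore a valid answer.

After fewer than $M-q$ calls, $u_M$ is still unfixed. We choose it orthogonal to the output.
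\end{proof}

\section{The Exact Threshold}\label{sec:threshold}
Dividing the objective by $\beta$, we may assume that $\beta=1$.

\subsection{Convergence above the Threshold}
We compare each iterate with geometric averages of the others. The weights are chosen so that the resulting inequalities add up to a sum of squares.

\begin{proof}[Proof of Theorem~\ref{thm:threshold} i)]
In this proof we write $\rho$ for $\rho_g$. The hypothesis is
\[
\rho<\tfrac12,\qquad\gamma:=1-\rho L-\rho_f(L-\rho)>0.
\]
It implies $\rho_f^2\le L\rho_f<1$. If $L<1$, we may replace $L$ by $1$, for which $\gamma=(1-\rho)(1-\rho_f)>0$. So assume $L\ge1$, and put
\[
\kappa=L-\rho-\tfrac12>0,\qquad\Sigma=L+\rho,\qquad\eta=2\rho L-1,\qquad\eta_\pm=\max\{\pm\eta,0\}.
\]

We work with bounded sequences indexed by $\mathbb Z$. Let $(Su)^k=u^{k-1}$, $D=1-S$ and $D^*=1-S^{-1}$, so that $DD^*=D+D^*$. Define the averaging operator
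\[
\Pi=(1+\kappa D)^{-1}=\sum_{j\ge0}\frac{\kappa^j}{(1+\kappa)^{j+1}}S^j,\qquad\bar u=\Pi u.
\]
Here $\ip uv$ and $\|u\|$ are the $\ell^2(\mathbb Z)$ pairing and norm, $|\cdot|$ is the Euclidean norm of one term, and $[u]=u^{+\infty}-u^{-\infty}$. In every pairing, one factor is bounded and the other is summable. We use the identities
\begin{equation}\label{eq:parts}
\ip u{Du}=\tfrac12[|u|^2]+\tfrac12\|Du\|^2,\qquad\ip{Du}v+\ip u{Dv}=\ip{Du}{Dv}.
\end{equation}
The first holds when $Du$ is summable, and the second when $u$ and $v$ are.

\smallskip\emph{Step 1: extending the trajectory.}
Fix $K\ge1$. For $k<0$, set $(x^k,y^k,\lambda^k)=(x^0,y^0,\lambda^0)$. For $k>K$, replace the $x$-update by $x^k=\bar x^K$ and keep the other updates. Then $\bar x^k=\bar x^K$ for $k\ge K$. For all $k$ we have $\lambda^k=\nabla h(y^k)$ and $Ax^k=y^k+(D\lambda)^k$.

Write $(D\lambda)^k=H(Dy)^k$ with $-\rho I\preceq H\preceq LI$. Then $(D\lambda)^k=H(I+H)^{-1}\big((DAx)^k+(D\lambda)^{k-1}\big)$, so
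\begin{equation}\label{eq:chi}
|(D\lambda)^k|\le\chi\big(|(DAx)^k|+|(D\lambda)^{k-1}|\big),\qquad\chi=\max\Big\{\frac L{1+L},\frac\rho{1-\rho}\Big\}<1.
\end{equation}
Thus all increments are summable and $y^k\to A\bar x^K$. Consequently
\[
[f(\bar x)]+[h(y)]=F(\bar x^K)-F(x^0).
\]
A prime will denote application of $D$. Put
\[
a=D\bar y,\quad b=D\bar\lambda,\quad r=a+b,\quad d=DA\bar x=a+b',\quad\omega=\ip a{b'}-\ip{a'}b.
\]

\smallskip\emph{Step 2: an inequality for $f$.}
The function $\phi=f+\frac{\rho_f}2|A\cdot|^2$ is convex, and $\bar x^k$ lies on the segment from $\bar x^{k-1}$ to $x^k$. For $1\le k\le K$ we have $\nabla f(x^k)=-A^T(\lambda+Dy)^k$, and hence
\[
\phi(\bar x^k)-\phi(\bar x^{k-1})\le\nabla\phi(x^k)^T(\bar x^k-\bar x^{k-1})=\big(\rho_fAx^k-(\lambda+Dy)^k\big)^Td^k.
\]
For the other $k$, the two outer expressions vanish. Sum over $k$, using $Ax=A\bar x+\kappa d$, $\lambda+Dy=\bar\lambda+a+\kappa(b+a')$ and~\eqref{eq:parts}. This gives
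\[
[f(\bar x)]\le\rho_f(L-\rho)\|d\|^2-\ip{\bar\lambda+a+\kappa(b+a')}{a+b'}.
\]
By~\eqref{eq:parts} and $D^*\bar\lambda=D^*b-b$,
\[
\ip{\bar\lambda}{b'}=\tfrac12\|b'\|^2-\|b\|^2,\quad
\ip{b+a'}{a+b'}=\ip ab+\tfrac12\|r'\|^2,\quad
\ip a{b'}=\tfrac12\big(\ip{a'}{b'}+\omega\big).
\]
Since $\rho_f(L-\rho)+\gamma=1-\rho L=(1-\eta)/2$, expanding $\|a+b'\|^2$ yields
\begin{equation}\label{eq:f}
[f(\bar x)]+\gamma\|d\|^2\le-X-\tfrac12\ip{r'}{\kappa r'+\eta b'},
\end{equation}
where
\[
X=\ip{\bar\lambda}a+\rho L\|a\|^2-\|b\|^2+\kappa\ip ab+\tfrac\eta2\omega.
\]

\smallskip\emph{Step 3: an inequality for $h$.}
The function $\hat h=h+\frac\rho2|\cdot|^2$ is convex with $\Sigma$-Lipschitz gradient. By~\cite[Theorem 2.1.5]{Nes},
\[
\hat h(v)\ge\hat h(u)+\nabla\hat h(u)^T(v-u)+\tfrac1{2\Sigma}|\nabla\hat h(v)-\nabla\hat h(u)|^2.
\]
Put $p=\lambda+\rho y$, $\xi=y-p/\Sigma$ and $\sigma=\hat h(y)-|p|^2/(2\Sigma)$. The inequality becomes $\sigma^k-\sigma^i\le(p^k)^T(\xi^k-\xi^i)$ for all $i,k$. Summing with $i=k-j$ gives
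\[
j[\sigma]\le\ip p{(1-S^j)\xi}\qquad(j\in\mathbb Z).
\]
Now $\Pi D=(1-\Pi)/\kappa=\sum_{j\ge1}n_j(1-S^j)$, where $n_j\ge0$ and $\sum_jjn_j=1$. Therefore $[\sigma]\le\ip p{\mathcal M\xi}$ for every operator
\[
\mathcal M=c_1D+c_2D^*+c_3\Pi D+c_4\Pi^*D^*,\qquad c_i\ge0,\quad c_1-c_2+c_3-c_4=1.
\]
We choose $c_1=\frac{\eta_-}{\kappa(1+\kappa)}$, $c_2=\frac{\eta_+}{\kappa(1+\kappa)}$, and
\[
(1+2\kappa)c_3=2L+\frac{\eta_+}{1+\kappa}-\frac{\eta_-}\kappa,\qquad
(1+2\kappa)c_4=2\rho-\frac{\eta_+}\kappa+\frac{\eta_-}{1+\kappa}.
\]
These are nonnegative because
\[
2L\kappa+\eta=(2L+1)(L-1)\ge0,\qquad2\rho\kappa-\eta=(1-2\rho)(1+\rho)\ge0.
\]
They satisfy $c_1-c_2+c_3-c_4=1$ and $c_2+c_4+\kappa(c_3+c_4)=\Sigma-\frac12$. Using $(1+\kappa D)(1+\kappa D^*)=1+\kappa(1+\kappa)DD^*$ and $D^*=DD^*-D$, we find
\[
\mathcal M=\Pi^*\big(1+(\Sigma-\tfrac12)D^*+\eta_+D^*D^*+\eta_-D^*D\big)D\,\Pi.
\]
Put $\pi=D\bar p=b+\rho a$ and $e=D\bar\xi=a-\pi/\Sigma=(La-b)/\Sigma$. Then
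\begin{equation}\label{eq:sigma}
[\sigma]\le\ip{\bar p}e+(\Sigma-\tfrac12)\ip\pi e+\eta_+\ip{\pi'}e+\eta_-\ip\pi{e'}.
\end{equation}
We evaluate the right side. By~\eqref{eq:parts} and $\|\pi\|^2/\Sigma=\ip\pi{a-e}$,
\begin{align*}
\ip{\bar p}e&=\ip{\bar\lambda}a+\rho\ip{\bar y}a-\ip{\bar p}\pi/\Sigma\\
&=\ip{\bar\lambda}a+[\sigma]-[h(y)]+\tfrac12\ip\pi e-\tfrac12\ip ab.
\end{align*}
Also $\Sigma\ip\pi e=\rho L\|a\|^2-\|b\|^2+(L-\rho)\ip ab$. Finally, $\ip{\pi'}e$ and $\ip\pi{e'}$ have sum $\ip{\pi'}{e'}$ and difference $\omega$. So~\eqref{eq:sigma} reads
\begin{equation}\label{eq:h}
[h(y)]\le X+\tfrac{|\eta|}2\ip{\pi'}{e'}.
\end{equation}

\smallskip\emph{Step 4: the sum.}
Adding~\eqref{eq:f} and~\eqref{eq:h} gives
\[
F(\bar x^K)-F(x^0)+\gamma\|d\|^2\le-\tfrac12\mathcal Q,\qquad\mathcal Q=\ip{r'}{\kappa r'+\eta b'}-|\eta|\ip{\pi'}{e'}.
\]
Let $w=\pi'/\Sigma$. Then $b'=Lw-\rho e'$ and $r'=(L+1)w+(1-\rho)e'$. Thus $\kappa r'+\eta b'=\alpha_1w+\alpha_2e'$, where
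\begin{align*}
\alpha_1&=\kappa(L+1)+\eta L=(\tfrac12+\rho)(2L+1)(L-1)\ge0,\\
\alpha_2&=\kappa(1-\rho)-\eta\rho=(L-\tfrac12)(1-2\rho)(1+\rho)\ge0.
\end{align*}
The numbers $u=(1-\rho)\alpha_1$ and $v=(L+1)\alpha_2$ satisfy $u-v=\eta\Sigma$. Hence
\[
\mathcal Q=(L+1)\alpha_1\|w\|^2+2\min\{u,v\}\ip w{e'}+(1-\rho)\alpha_2\|e'\|^2.
\]
The outer coefficients are nonnegative and have product $uv\ge\min\{u,v\}^2$, so $\mathcal Q\ge0$. We conclude that $\gamma\|d\|^2\le F(x^0)-\inf F$.

Since $DAx=(1+\kappa D)d$, inequality~\eqref{eq:chi} bounds $\|D\lambda\|$ by a constant times $\|d\|$. The same then holds for $Dy=DAx-D^2\lambda$. For $1\le k\le K$,
\[
|\nabla F(x^k)|=\big|A^T\big(\nabla h(Ax^k)-\lambda^k-(Dy)^k\big)\big|\le\|A\|\big(L|(D\lambda)^k|+|(Dy)^k|\big).
\]
The constants do not depend on $K$, which proves the claim.
\end{proof}

\subsection{Failure below the Threshold}
\begin{proof}[Proof of Theorem~\ref{thm:threshold} ii)]
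Take $A=I$, $f(x)=\frac12x^TH_fx$ and $h(y)=\frac12y^TH_gy$, with $H_f,H_g\succ-I$. Let $C_f=(I-H_f)(I+H_f)^{-1}$, and define $C_g$ likewise. In terms of $s^k=y^k+\lambda^k$, the iteration is
\[
x^{k+1}=(I+H_f)^{-1}C_gs^k,\qquad s^{k+1}=\mathcal Ts^k,\qquad\mathcal T=\tfrac12(I+C_fC_g).
\]

Case I: $\rho_g>\frac12$. In one dimension, choose $-H_g\in(\frac12,\min\{1,\rho_g\})$, so that $C_g>3$. Choose $H_f>0$ with $C_f=-3/C_g$. Then $\mathcal T=-1$.

Case II: $\rho_g\le\frac12$ and $L(\rho_f+\rho_g)-\rho_f\rho_g>1$. The left side is at most $L^2$, so $L>1$. The strict inequality also holds at $\rho_f=1$, so by decreasing $\rho_f$ we may assume $\rho_f<1$. It is then equivalent to
\[
\frac{L-1}{L+1}\cdot\frac{1+\rho_g}{1-\rho_g}\cdot\frac{1+\rho_f}{1-\rho_f}>1.
\]
The eigenvalues of $C_g$ may be chosen anywhere in $[-\frac{L-1}{L+1},\frac{1+\rho_g}{1-\rho_g}]$, and those of $C_f$ anywhere in $(-1,\frac{1+\rho_f}{1-\rho_f}]$. So there are indefinite symmetric $2\times2$ choices with $\vartheta=\det(C_fC_g)\in(1,9)$. As the eigenbasis of $C_f$ rotates, the trace of $C_fC_g$ moves from at least $2\sqrt\vartheta$ to at most $-2\sqrt\vartheta$. Since $|3-\vartheta|<2\sqrt\vartheta$, we can make it equal to $3-\vartheta$. Then $\mathcal T$ has non-real eigenvalues and determinant $1$.

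In both cases, for $x^0\ne0$ the sequence $s^k$ is bounded and bounded away from $0$, and hence so is $x^k$. The matrix $H_f+H_g$ is nonsingular, because a kernel vector $y$ would give the fixed point $(I+H_g)y$ of $\mathcal T$. Thus $\inf_k\|\nabla F(x^k)\|>0$.

It remains to meet Assumption~\ref{ass}. In its own eigenbasis, each of $f$ and $h$ is a sum of univariate quadratics. Modify each summand of nonpositive curvature, outside a large interval containing the orbit, so that its second derivative rises continuously to $L$. After adding constants, $f$ and $h$ are nonnegative and coercive. The subproblems remain strongly convex, so the iterates do not change.
\end{proof}

\end{document}
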